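\documentclass[letterpaper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{xy}\xyoption{all}

\newcommand{\Fl}{\mathcal{F}\ell}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bw}{{\textstyle\bigwedge}}
\newcommand{\Cone}{\mathtt{Cone}}
\newcommand{\hilb}{\mathtt{hilb}}
\newcommand{\newword}[1]{\textbf{\emph{#1}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremtutte}{Theorem \ref{thm:tutte}}
\newtheorem*{theoremh}{Theorems \ref{thm:diagonal}, \ref{thm:speyer}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{$K$-classes for matroids and deletion--contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
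\maketitle

\begin{abstract}
Fink and Speyer recovered the Tutte polynomial of a matroid from a class in the $K$-theory of the Grassmannian.
We give a short proof of their theorem, for all matroids and in its equivariant form.
The localization sum is a Laurent polynomial in the last torus variable; its value at zero is the sum for the deletion, and its slope at infinity is the sum for the contraction.
The same two limits give their formula for Speyer's invariant.
\end{abstract}

\section{Introduction}\label{sec:intro}

An arrangement of $n$ hyperplanes in $\CC^d$, meeting only at the origin, has a matroid $M$.
It also determines an orbit of the torus $T=(\CC^*)^n$ in the Grassmannian $G(d,n)$.
The $K$-class of the closure of this orbit depends only on $M$, and the formula for it defines a class $y(M)$ even when $M$ is not realizable \cite{Speyer,FS}.
Fink and Speyer \cite{FS} showed how to extract two matroid invariants from $y(M)$.
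Our purpose is to give a simpler proof of their results.

Let $0<d<n$.
Write $\PP$ for the space of lines $\ell$ in $\CC^n$, $\PP^\vee$ for the space of hyperplanes $H$, and $\Fl$ for the space of flags $\ell\subseteq L\subseteq H$ with $\dim L=d$.
We have forgetful maps
\[
\xymatrix{
 & \Fl\ar[dl]_{\pi_d}\ar[dr]^{\pi} & \\
G(d,n) & & \PP^\vee\times\PP .
}
\]
Let $\alpha$ and $\beta$ be the classes of the structure sheaves of hyperplanes in $\PP^\vee$ and $\PP$ respectively,\footnote{The order matters. We follow \cite{DES}, which corrects an interchange of $\alpha$ and $\beta$ in \cite{FS}. Numbered references to \cite{FS} are to the arXiv version of April 2010.}
so that $K^0(\PP^\vee\times\PP)=\ZZ[\alpha,\beta]/(\alpha^n,\beta^n)$.

\begin{theoremtutte}
For every matroid $M$ of rank $d$ on $n$ elements, with Tutte polynomial $t_M$,
\[
\pi_*\pi_d^*\big(y(M)\,[\OO(1)]\big)=t_M(\alpha,\beta).
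\]
\end{theoremtutte}

\begin{theoremh}
If $M$ has no loops or coloops, and $h_M$ is the invariant of \cite{Speyer}, then
\[
\pi_*\pi_d^*\,y(M)=h_M(\alpha+\beta-\alpha\beta).
\]
\end{theoremh}

We know of two earlier routes to Theorem~\ref{thm:tutte}.
The original one, reviewed in \cite{CDMS} and extended in \cite{DES}, finds each coefficient of a localization sum by flipping cones in a direction adapted to that coefficient.
It needs a theory of such flips \cite[Section 6]{FS}, built on the Lawrence--Khovanskii--Pukhlikov valuation and the Brianchon--Gram formula, and it uses Brion's formula to show that $y(M)$ exists.
The second, due to Berget, Eur, Spink and Tseng \cite[Theorem 10.9]{BEST}, moves the problem to the permutohedral variety and then, by an exceptional Riemann--Roch theorem, to its Chow ring, where a four-variable formula is proved by deletion--contraction.
Related recursions on the permutohedral variety appear in \cite{Eur,BDMSW}.

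The proof here uses none of these tools.
We show that the localization sum $F_M$ on the Grassmannian itself satisfies
\[
F_M=F_{M\setminus n}+t_nF_{M/n}
\]
when $n$ is neither a loop nor a coloop, simply by letting $t_n$ tend to $0$ and to $\infty$.
All the polyhedral work, including the existence of $y(M)$, rests on Lemma~\ref{lem:greedy}, which is proved in a few lines of linear algebra.

Several ingredients are borrowed.
The reduction to a localization sum is that of \cite{FS}.
The closest precedent for our limits is \cite[Lemmas 6.8 and 8.2]{FS}, where a pulling triangulation and a flip in a coordinate direction are used to bound exponents.
Lemma~\ref{lem:greedy} is a direct way of writing down such a triangulation; for the unimodularity of triangulations of this kind see \cite{Stanley,DHK}.
Determining a character from its behavior at $0$ and $\infty$ is the rigidity argument of Atiyah and Hirzebruch \cite{AH}, and the Koszul resolution in Section~\ref{sec:push} is a standard device \cite[Chapter 5]{Weyman}.

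Section~\ref{sec:K} states the facts about localization that we use.
Section~\ref{sec:matroids} constructs $y(M)$ and computes the two limits.
Section~\ref{sec:push} expresses $\pi_*\pi_d^*$ through Euler characteristics, and Sections~\ref{sec:tutte} and~\ref{sec:h} prove the theorems.

\subsection{Notation}

We put $[n]=\{1,\dots,n\}$, $e_A=\sum_{i\in A}e_i$ for $A\subseteq[n]$, and $t^a=t_1^{a_1}\cdots t_n^{a_n}$ for $a\in\ZZ^n$.
The set $(I\setminus\{i\})\cup\{j\}$ is written $I-i+j$.
A matroid $M$ is identified with its set of bases, and $\rho_M$ is its rank function.

\section{Background on $K$-theory}\label{sec:K}

Let $T$ act on $\CC^n$ with characters $t_1^{-1},\dots,t_n^{-1}$.
The fixed points of $G(d,n)$ are the coordinate planes $x_I$, for $I\subseteq[n]$ of size $d$.
Let $S$ and $Q$ be the tautological subbundle and quotient bundle, and $\OO(1)=\bw^dS^\vee$.
At $x_I$, the characters of $S$ are the $t_i^{-1}$ with $i\in I$, those of $Q^\vee$ are the $t_j$ with $j\notin I$, and that of $\OO(1)$ is $t^{e_I}$.
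Set
\[
D_I=\prod_{i\in I}\prod_{j\notin I}(1-t_j/t_i).
\]
We use three standard facts.

\begin{enumerate}
\item[(K1)] Restriction to the fixed points identifies $K^0_T(G(d,n))$ with the ring of tuples $(\xi(x_I))_I$ in $\ZZ[t_1^{\pm1},\dots,t_n^{\pm1}]$ such that $\xi(x_I)$ and $\xi(x_{I-i+j})$ agree on setting $t_i=t_j$, for all $i\in I$ and $j\notin I$ \cite[Corollary 5.12]{VV}.
\item[(K2)] The equivariant Euler characteristic $\int^T\xi$, which is a Laurent polynomial, equals $\sum_I\xi(x_I)/D_I$ \cite[Theorem 5.11.7]{CG}. Setting every $t_i$ to $1$ in this polynomial gives the ordinary Euler characteristic $\int\xi$.
\item[(K3)] If $\xi$ is the class of an equivariant coherent sheaf, then $\xi(x_I)/D_I$ is the Hilbert series of its sections over the standard affine chart $U_I$ around $x_I$ \cite[Chapter 8]{MS}.
\end{enumerate}

We keep the same symbol for an equivariant class and its image in ordinary $K$-theory.

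\section{Matroids and their cones}\label{sec:matroids}

Let $M$ be a matroid of rank $d$ on $[n]$; in the statements about cones we allow $d=0$ and $d=n$.
For $I\in M$, let $\Cone_I(M)$ be the real cone spanned by the vectors $e_B-e_I$ with $B\in M$.
An \newword{exchange} at $I$ is a vector $e_j-e_i$ with $i\in I$, $j\notin I$ and $I-i+j\in M$.
Every edge of the convex hull of the $e_B$ is parallel to some $e_j-e_i$ \cite[Theorem 4.1]{GGMS}, so the exchanges span $\Cone_I(M)$.
In particular, an element of $[n]$ is involved in some exchange at $I$ if and only if it is neither a loop nor a coloop.

Define
\[
\hilb_I(M)=\sum_{a\in\Cone_I(M)\cap\ZZ^n}t^a,
\]
a formal power series in the $t_i^{-1}$ for $i\in I$ and the $t_j$ for $j\notin I$.
It is $1$ if there are no exchanges at $I$.
For $I\notin M$ we put $\hilb_I(M)=0$.

\begin{lemma}\label{lem:greedy}
Let $g_1,\dots,g_m$ be the exchanges at $I$, in any order, with $m\geq1$.
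Every lattice point of $\Cone_I(M)$ is a nonnegative integer combination of the $g_k$, and there is a family $\Sigma$ of subsets of $\{2,\dots,m\}$ such that
\begin{equation}\label{eq:greedy}
\hilb_I(M)=\frac1{1-t^{g_1}}\sum_{\sigma\in\Sigma}\ \prod_{k\in\sigma}\frac{t^{g_k}}{1-t^{g_k}}.
\end{equation}
\end{lemma}

\begin{proof}
For $a\in\Cone_I(M)$, the vectors $c\in\RR_{\geq0}^m$ with $\sum c_kg_k=a$ form a compact set, because $\sum c_k=\sum_{j\notin I}a_j$.
Call the lexicographically largest one \newword{greedy}.
A vector $c\geq0$ fails to be greedy exactly when there is a relation $\sum\delta_kg_k=0$ whose first nonzero coefficient is positive, and which has $\delta_k\geq0$ whenever $c_k=0$.
Such a relation has $\delta_1\geq0$ in any case.
So whether $c$ is greedy depends only on the set $\{k\geq2:c_k>0\}$.
Let $\Sigma$ consist of the sets that arise from greedy vectors.

If $c$ is greedy, the $g_k$ with $c_k>0$ are linearly independent, since a relation among them, or its negative, would serve as $\delta$.
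Viewing $e_j-e_i$ as an edge $ij$, they therefore form a forest.
Removing leaves one at a time shows that $c$ is integral if $a$ is.
Thus the lattice points of the cone correspond bijectively to the $c\in\ZZ_{\geq0}^m$ with $\{k\geq2:c_k>0\}\in\Sigma$.
Summing geometric series gives \eqref{eq:greedy}.
\end{proof}

From now on we also regard $\hilb_I(M)$ as a rational function.

\begin{lemma}\label{lem:limits}
Let $I\in M$, and suppose that $n$ is neither a loop nor a coloop.
As a function of $t_n$, $\hilb_I(M)$ is finite at $0$ and at $\infty$, with the following values.
\[
\begin{array}{c|cc}
 & t_n=0 & t_n=\infty\\ \hline
n\notin I & \hilb_I(M\setminus n) & 0\\
n\in I & 0 & \hilb_{I\setminus n}(M/n)
\end{array}
\]
\end{lemma}

\begin{proof}
Every factor in \eqref{eq:greedy} is finite at both points.
Suppose $n\notin I$, and choose $g_1$ to involve $n$.
Then the first factor is $1/(1-t_n/t_i)$, which vanishes at $\infty$.
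Setting $t_n=0$ kills no denominator, so it may be done in the power series, where it retains the lattice points with $a_n=0$.
All exchanges have nonnegative last coordinate, so these are the lattice points of the cone spanned by the exchanges not involving $n$.
That cone is $\Cone_I(M\setminus n)$.
For $n\in I$, argue in the same way with $t_n^{-1}$ in place of $t_n$; the exchanges not involving $n$ are now those of $M/n$ at $I\setminus n$.
\end{proof}

The class $y(M)$ is defined in \cite{Speyer,FS} by
\[
y(M)(x_I)=D_I\,\hilb_I(M).
\]
Suppose that $M$ is the matroid of $x\in G(d,n)$.
Then $\overline{Tx}$ misses $U_I$ for $I\notin M$.
For $I\in M$, the coordinates of $U_I$ that are nonzero on $Tx$ are those whose weights are exchanges, so $\overline{Tx}\cap U_I$ is the spectrum of the algebra of the semigroup they generate.
By Lemma~\ref{lem:greedy} and (K3), $y(M)$ is the class of the structure sheaf of $\overline{Tx}$.
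For general $M$, the statements of the theorems presuppose the following fact \cite[Proposition 3.3]{FS}, which we reprove.

\begin{prop}\label{prop:class}
For every matroid $M$, the tuple $y(M)$ lies in $K^0_T(G(d,n))$.
\end{prop}

\begin{proof}
Let $i\in I$ and $j\notin I$, and put $g=e_j-e_i$ and $J=I-i+j$.
By \eqref{eq:greedy}, $y(M)(x_I)$ is a Laurent polynomial, and it is divisible by $1-t^g$ unless both $I$ and $J$ are bases.
The same holds at $J$, so we need only check (K1) when both are bases.

In that case $g\in\Cone_I(M)$, $-g\in\Cone_J(M)$, and
\[
\Cone_I(M)+\RR g=\Cone_J(M)+\RR g.
\]
So the two cones meet the same cosets $a+\ZZ g$ in $\ZZ^n$.
They meet each such coset in half-lines, running in the directions $g$ and $-g$ respectively.
Hence each of the series $(1-t^g)\,\hilb_I(M)$ and $(1-t^{-g})\,\hilb_J(M)$ is a sum of one monomial from each of these cosets.
Setting $t_i=t_j$ is therefore legitimate, and makes the two series equal.
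It also makes the Laurent polynomials $D_I/(1-t^g)$ and $D_J/(1-t^{-g})$ equal, as they differ by swapping $t_i$ and $t_j$.
Multiplying the two equalities gives (K1).
\end{proof}

\begin{example}\label{ex:pyramid}
Take $M=\{13,14,23,24,34\}$, as in \cite[Example 3.5]{FS}, and $I=34$.
Order the exchanges as $e_1-e_4$, $e_1-e_3$, $e_2-e_4$, $e_2-e_3$.
The only relation is $g_1+g_4=g_2+g_3$, so $c$ is greedy unless $c_2$ and $c_3$ are both positive.
This gives
\[
\hilb_{34}(M)=\frac{1-t_1t_2/(t_3t_4)}{(1-t_1/t_4)(1-t_1/t_3)(1-t_2/t_4)(1-t_2/t_3)}.
\]
It vanishes at $t_4=0$.
At $t_4=\infty$ it becomes $(1-t_1/t_3)^{-1}(1-t_2/t_3)^{-1}$, which is $\hilb_3(M/4)$.
\end{example}

\section{Pulling back and pushing forward}\label{sec:push}

For $\xi\in K^0_T(G(d,n))$, define a polynomial in $u$ and $v$ by
\[
R_\xi(u,v)=\sum_{p,q}u^pv^q\int^T\xi\,[\bw^pS]\,[\bw^qQ^\vee].
\]
Its coefficients are Laurent polynomials in the $t_i$, and (K2) gives
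\begin{equation}\label{eq:R}
R_\xi(u,v)=\sum_I\frac{\xi(x_I)}{D_I}\prod_{i\in I}(1+u/t_i)\prod_{j\notin I}(1+vt_j).
\end{equation}
Let $\eta$ and $\lambda$ be the classes of the line bundles on $\PP^\vee\times\PP$ with fibers $(\CC^n/H)^\vee$ and $\ell$.
In ordinary $K$-theory, $\eta=1-\alpha$ and $\lambda=1-\beta$.
The next lemma is an equivariant form of \cite[Lemma 5.1]{FS}.

\begin{lemma}\label{lem:push}
We have $\pi_*\pi_d^*\,\xi=R_\xi(-\eta,-\lambda)$.
In ordinary $K$-theory, this is $R_\xi(\alpha-1,\beta-1)$ with every $t_i$ set to $1$.
\end{lemma}

\begin{proof}
Inside $G(d,n)\times\PP^\vee\times\PP$, the variety $\Fl$ is the zero scheme of the natural maps $S\to\CC^n/H$ and $\ell\to Q$.
Over each point of $G(d,n)$, these are $d$ independent linear equations on $H$ and $n-d$ on $\ell$.
So they form a regular section of a bundle of rank $n$, whose Koszul complex gives
\[
[\OO_{\Fl}]=\sum_{p,q}[\bw^pS]\,[\bw^qQ^\vee]\,(-\eta)^p(-\lambda)^q.
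\]
Multiply by $\xi$, push forward to $\PP^\vee\times\PP$, and use the projection formula.
\end{proof}

\section{Proof of Theorem~\ref{thm:tutte}}\label{sec:tutte}

Put
\[
W_M=\sum_{A\subseteq[n]}t^{e_A}\,u^{d-\rho_M(A)}\,v^{|A|-\rho_M(A)}.
\]
By definition, the Tutte polynomial $t_M(u+1,v+1)$ is the value of $W_M$ at $t_1=\dots=t_n=1$.

\begin{theorem}\label{thm:tutte}
For every matroid $M$ of rank $d$ on $[n]$,
\[
\pi_*\pi_d^*\big(y(M)\,[\OO(1)]\big)=t_M(\alpha,\beta).
\]
\end{theorem}

By Lemma~\ref{lem:push}, this follows from the equivariant statement \cite[Theorem 7.2]{FS}.

\begin{theorem}\label{thm:equivariant}
For $\xi=y(M)\,[\OO(1)]$, we have $R_\xi(u,v)=W_M$.
\end{theorem}

\begin{proof}
By \eqref{eq:R}, the left side is
\[
F_M=\sum_{I\in M}\hilb_I(M)\prod_{i\in I}(u+t_i)\prod_{j\notin I}(1+vt_j).
\]
Thus $F_M$ is a Laurent polynomial in the $t_i$.
We define $F_M$ by the same sum when $d=0$ or $d=n$; it is then a single product.
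We claim that
\begin{equation}\label{eq:recursion}
F_M=\begin{cases}
(1+vt_n)\,F_{M\setminus n} & \text{if $n$ is a loop,}\\
(u+t_n)\,F_{M/n} & \text{if $n$ is a coloop,}\\
F_{M\setminus n}+t_nF_{M/n} & \text{otherwise.}
\end{cases}
\end{equation}
The first two cases hold term by term, since no exchange involves $n$.
In the third, apply Lemma~\ref{lem:limits}.
At $t_n=0$, the terms of $F_M$ with $n\in I$ vanish, and the others add up to $F_{M\setminus n}$.
At $t_n=\infty$, the terms of $F_M/t_n$ with $n\notin I$ vanish, and the others add up to $F_{M/n}$.
A Laurent polynomial in $t_n$ with these two limits must be $F_{M\setminus n}+t_nF_{M/n}$.

Separating the subsets $A$ according to whether they contain $n$ shows that $W_M$ also satisfies \eqref{eq:recursion}.
Both $F_M$ and $W_M$ are $1$ for $n=0$, so they are equal.
\end{proof}

\begin{example}
For the matroid of Example~\ref{ex:pyramid}, we have $M\setminus4=\{13,23\}$ and $M/4=\{1,2,3\}$.
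The recursion gives
\begin{multline*}
F_M=(u+t_3)(u+t_1+t_2+vt_1t_2)\\
+t_4\big(u+t_1+t_2+t_3+v(t_1t_2+t_1t_3+t_2t_3)+v^2t_1t_2t_3\big).
\end{multline*}
Putting $t_i=1$, $u=\alpha-1$ and $v=\beta-1$, we get $\alpha^2+\alpha\beta+\beta^2+\alpha+\beta$.
\end{example}

\begin{remark}
Fink and Speyer ask for an equivariant version of their computation that records basis activities \cite[Question 7.3]{FS}.
The proof above supplies one.
The coordinate hyperplanes of $\PP^\vee$ and $\PP$ have equivariant classes $\alpha_i=1-\eta/t_i$ and $\beta_j=1-\lambda t_j$.
At $(u,v)=(-\eta,-\lambda)$, the factors $u+t_n$ and $1+vt_n$ in \eqref{eq:recursion} become $t_n\alpha_n$ and $\beta_n$.
An element is active for a basis $B$ if no exchange at $B$ pairs it with a smaller element.
So $n$ is active exactly when it is a loop or coloop, and the other activities are unchanged in the minor, $M\setminus n$ or $M/n$, to which $B$ descends.
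Iterating \eqref{eq:recursion} therefore gives the equivariant identity
\[
\pi_*\pi_d^*\big(y(M)\,[\OO(1)]\big)=\sum_{B\in M}t^{e_B}\prod_{\substack{i\in B\\ \text{active}}}\alpha_i\prod_{\substack{j\notin B\\ \text{active}}}\beta_j.
\]
The underlying expansion of $W_M$ is Crapo's partition of the subsets of $[n]$ into intervals \cite{Crapo}.
\end{remark}

\section{Proof of Theorems \ref{thm:diagonal}, \ref{thm:speyer}}\label{sec:h}

In this section $M$ has no loops or coloops.

\begin{theorem}\label{thm:diagonal}
There is a unique $H_M\in\ZZ[s]$ of degree less than $n$ such that $\pi_*\pi_d^*\,y(M)=H_M(\alpha+\beta-\alpha\beta)$.
\end{theorem}

\begin{proof}
By \eqref{eq:R},
\[
R_{y(M)}(u,v)=\sum_{I\in M}\hilb_I(M)\prod_{i\in I}(1+u/t_i)\prod_{j\notin I}(1+vt_j).
\]
Each term is finite at $t_n=0$ and $t_n=\infty$, because the zero given by Lemma~\ref{lem:limits} cancels the simple pole of $1+u/t_n$ or $1+vt_n$.
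The sum is a Laurent polynomial, so it does not depend on $t_n$.
Relabeling, it depends on none of the $t_i$.
But its coefficient of $u^pv^q$ is homogeneous of degree $q-p$ in the $t_i$, and so vanishes unless $p=q$.
Hence $R_{y(M)}=H_M(1-uv)$ for some $H_M\in\ZZ[s]$ of degree at most $d$.
Now apply Lemma~\ref{lem:push}.
Uniqueness follows by setting $\beta=0$.
\end{proof}

It remains to match $H_M$ with the definition of $h_M$.
This step involves no cones, and we follow \cite[Theorem 8.5]{FS}.
Fix a complete flag $V_1\subset\dots\subset V_n=\CC^n$.
For $1\leq i\leq n-1$, let $\Omega_i$ be the Schubert variety of $d$-planes $L$ with $V_1\subseteq L$ and $L+V_{n-i}\neq\CC^n$.
The second condition is automatic once $i\geq d$, and we put $\Omega_i=\Omega_d$ for $i\geq n$ as well.
Then $h_M$ is defined by
\[
\frac{h_M(s)}{1-s}=\sum_{i\geq1}s^i\int y(M)\,[\OO_{\Omega_i}].
\]

\begin{theorem}\label{thm:speyer}
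We have $H_M=h_M$.
\end{theorem}

\begin{proof}
Let $0\leq i\leq n-1$ and $\gamma_i=\alpha^{n-1-i}\beta^{n-1}$.
Since $\int\alpha^a\beta^b=1$ for $a,b<n$, the coefficient of $s^i$ in $H_M(s)/(1-s)$ is
\[
\int\gamma_i\,H_M(\alpha+\beta-\alpha\beta)=\int\gamma_i\,\pi_*\pi_d^*\,y(M)=\int y(M)\,(\pi_d)_*\pi^*\gamma_i.
\]
Represent $\gamma_i$ by the conditions that $\ell=V_1$ and that $H$ contain a fixed complement of $V_1$ in $V_{n-i}$.
On $\Fl$ these conditions cut out $Z_i=\{\ell=V_1,\ H\supseteq V_{n-i}\}$ transversally, so $\pi^*\gamma_i=[\OO_{Z_i}]$.
Here $Z_0$ is empty, and for $i\geq1$, $Z_i$ is a Schubert variety with image $\Omega_i$.
A projection of flag varieties pushes the class of the structure sheaf of a Schubert variety forward to that of its image \cite[Theorem 3.3.4]{BK}.
So $H_M(s)/(1-s)$ and $h_M(s)/(1-s)$ agree through degree $n-1$.
In both series, all later coefficients equal that of $s^{n-1}$.
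\end{proof}

\end{document}
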